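\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calq}{\mathcal{Q}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\st}{star}
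\DeclareMathOperator{\depth}{depth}

\title{Topology and universality of tropical Cayley-Menger varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bernstein and Krone showed that the tropical Cayley-Menger variety of $n$ points in the plane is a fan over a simplicial complex of pairs of trees. We determine the homotopy type of this complex and its depth over every field. For $n\ge5$ it is not shellable, and it is Cohen-Macaulay exactly in characteristic different from $2$. We then find all $n$ and $d$ for which the tropical Cayley-Menger variety of $n$ points in $\rr^d$ is the sum of $d$ copies of the set of ultrametrics. Finally, for each fixed $d\ge3$, we show that the tropicalization of every complete intersection in a torus is, modulo lineality, a star of one of these tropical varieties.
\end{abstract}

\maketitle

The Cayley-Menger variety $\cm_n^d$ parameterizes the squared distances among $n$ points in $d$-dimensional space. Bernstein and Krone \cite{BK} proved that $\trop(\cm_n^2)=U_n+U_n$, where $U_n$ is the set of ultrametrics on $n$ leaves. Their main theorem identifies this set with a simplicial fan over the \emph{tree pair complex} $\tp(n)$. Our main result determines the topology of that fan. For $n\ge4$ and $N=(n-1)!$, we show that
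\[
\tp(n)\ \simeq\ \bigvee_{\binom N2}S^{2n-5}\ \vee\ \bigvee_{N}\Sigma^{n-2}\RP^{n-3}.
\]
We also show that the Stanley-Reisner ring of $\tp(n)$, which has dimension $2n-4$, is Cohen-Macaulay outside characteristic $2$ and has depth exactly $n$ in characteristic $2$.

The torsion in this formula sets $\tp(n)$ apart from its closest relatives. The complex of trees is shellable \cite{TZ}, as are the complexes that describe the tropical varieties of rank two matrices \cite{MY} and of symmetric rank two matrices \cite{CLY}. Hacking \cite{Hac} showed under a smoothness hypothesis that the link of a tropical variety has reduced rational homology only in top degree, but $\cm_n^2$ is singular inside the torus. The identity $\trop(\cm_n^2)=U_n+U_n$ has led to work on Hadamard products of linear spaces \cite{Ber,ADT}, which concerns their algebraic matroids rather than their topology.

In \cite[Remark 3.2]{BK}, Bernstein and Krone raise the possibility that $\trop(\cm_n^d)$ is the sum of $d$ copies of $U_n$ for every $d$. We show that this holds if and only if $d\le2$ or $d\ge n-1$, and that for $d\ge3$ no bounded number of ultrametrics suffices to express its points. We then prove that these fans are universal: for each fixed $d\ge3$, their stars include, modulo lineality, the tropicalizations of all complete intersections. By contrast, a recent preprint \cite{Gra} gives a good characterization of the algebraic matroid of $\cm_n^3$.

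Our proof of universality encodes arithmetic in geometric gadgets. This idea goes back to von Staudt. It underlies the universality theorems of Mn\"ev \cite{Mne} for point configurations and of Kapovich and Millson \cite{KM} for linkages, and Katz and Payne \cite{KP} applied Mn\"ev's theorem to realization spaces of tropical fans. The difficulty in our setting is that every pairwise distance is a coordinate, so the intermediate steps of a computation must be kept from affecting the fan.

Section~\ref{sec:prelim} collects background on tropical geometry and trees. Section~\ref{sec:plane} treats the plane and proves the main theorem. Section~\ref{sec:sums} deals with sums of ultrametrics, and Section~\ref{sec:universal} with universality. The last three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

Fix a nondegenerate quadratic form $q$ on $\cc^d$. Then $\cm_n^d$ is the set of vectors $(q(p_i-p_j))_{i<j}$ with $p_1,\dots,p_n\in\cc^d$. It does not depend on $q$, and it has dimension $dn-\binom{d+1}2$ when $n\ge d$.

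We write $\TT^M=(\cc^*)^M$, and we tropicalize using Puiseux series in $\tau$ with $\val(\tau)=-1$. Thus the initial form $\init_wF$ consists of the terms of $F$ of largest $w$-weight. Varieties may be reducible, and tropical varieties are regarded as sets. The \emph{star} of a fan $\Sigma$ at $w\in\Sigma$ is the set $\st_w\Sigma$ of vectors $v$ such that $w+\varepsilon v\in\Sigma$ for all small $\varepsilon>0$.

We use the following facts from \cite[Chapter 3]{MS}. Let $Z\subseteq\TT^M$ be closed and let $w\in\zz^M$. The initial degeneration $\init_wZ$ is the limit of the translates $\tau^wZ$ as $\tau\to0$. Its points are the vectors of leading coefficients of the Puiseux points of $Z$ with valuation $w$. If it is nonempty, then
\[
\trop(\init_wZ)=\st_w\trop(Z).
\]
Tropicalization preserves dimension, and it commutes with products and with closures of images under monomial maps.

\begin{defn}
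A fan $\Sigma$ \emph{occurs in} a fan $\Sigma'$ if $\Sigma$ and some star of $\Sigma'$ become linearly isomorphic after each is divided by its lineality space.
\end{defn}

This relation is transitive, because a star of a star is a star. The next two lemmas let us compute initial degenerations.

\begin{lemma}\label{lem:ci}
Let $Z=V(F_1,\dots,F_e)\subseteq\TT^M$. If $Z_0=V(\init_wF_1,\dots,\init_wF_e)$ has dimension $M-e$, then $\init_wZ=Z_0$ as sets.
\end{lemma}
\begin{proof}
Multiplied by suitable powers of $\tau$, the polynomials $F_i(\tau^{-w}x)$ cut out a subvariety of $\TT^M\times\cc$ with fiber $\tau^wZ$ over $\tau\ne0$ and fiber $Z_0$ over $0$. Each of its components has dimension at least $M+1-e$, so none lies in the fiber over $0$.
\end{proof}

\begin{lemma}\label{lem:lowest}
Let $\phi:\cc^M\to\cc^E$ be a polynomial map whose coordinates are nonzero and include $M$ independent linear forms. Give the variables positive integer degrees, and let $\phi^0_e$ be the part of $\phi_e$ of lowest degree, say $d_e$. Suppose that the origin is the only common zero of the $\phi_e^0$ with $d_e>0$. Then for $w=(-d_e)_{e\in E}$,
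\[
\init_w\big(\phi(\cc^M)\cap\TT^E\big)=\phi^0(\cc^M)\cap\TT^E.
\]
\end{lemma}
\begin{proof}
Let $a_i$ be the degree of the $i^{\rm th}$ variable. Substituting $u_i=\tau^{a_i}v_i$ with $v\in\cc^M$ proves $\supseteq$. Since $\phi$ is a closed embedding, every Puiseux point of its image has the form $\phi(u)$. If $\val\phi(u)=w$, then the linear coordinates show that $u\ne0$ and that every $u_i$ has positive order in $\tau$. So $u_i=\tau^{\rho a_i}(v_i+\text{higher order terms})$ for some $\rho>0$ and some nonzero $v\in\cc^M$. There is an $e$ with $d_e>0$ and $\phi_e^0(v)\ne0$, and then $\phi_e(u)$ has order $\rho d_e$. Hence $\rho=1$, and $\phi(u)$ has leading coefficients $\phi^0(v)$.
\end{proof}

A \emph{cluster} is a set $C\subseteq[n]$ with $2\le|C|\le n-1$. Two sets \emph{cross} if they meet and neither contains the other. A family of clusters is \emph{laminar} if no two members cross. These are the families of nontrivial clades of rooted trees on $[n]$. They form a simplicial complex $T_n$, which is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-3$ \cite{RW}.

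The faces of $\tp(n)$ are the unions of two laminar families, that is, the families of clusters whose crossing graph is bipartite. We omit the trivial clade $[n]$, which corresponds to the lineality space. Let $X_n\subseteq Y_n$ be the sets of nonnegative vectors, indexed by clusters, whose supports lie in $T_n$ and in $\tp(n)$ respectively. These are the infinite cones over the two complexes. Let $v_C\in\rr^{\binom{[n]}2}$ be the indicator vector of $\binom C2$.

\begin{thm}[\cite{AK}, \cite{BK}]\label{thm:BK}
We have $\trop(\cm_n^1)=U_n$ and $\trop(\cm_n^2)=U_n+U_n$. Modulo $\rr v_{[n]}$, the map $y\mapsto-\sum_Cy_Cv_C$ takes $X_n$ and $Y_n$ homeomorphically onto these two sets.
\end{thm}

We use cohomology with compact supports, together with its long exact sequences, K\"unneth formula and proper base change \cite{Ive}. Recall that $H_c^*([0,\infty)\times Z)=0$ with constant coefficients. Also, $H_c^j$ of a sheaf vanishes if it vanishes on every stratum of a finite filtration by closed sets. Given a field $\ff$, let $h(Z)$ be the least $j$ with $H_c^j(Z;\ff)\ne0$, or $\infty$ if there is none. For $S\in\tp(n)$ put
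\[
O_S=\{y\in Y_n:S\subseteq\supp y\}.
\]
This is the product of $\rr_{>0}^S$ with the cone over the link of $S$. So Hochster's formula \cite[Section 5.3]{BH} gives
\begin{equation}\label{eq:depth}
\depth\ff[\tp(n)]=\min_{S\in\tp(n)}h(O_S).
\end{equation}

\section{The topology of the tropical Pollaczek-Geiringer variety}\label{sec:plane}

As in \cite{BK}, we call $\cm_n^2$ the Pollaczek-Geiringer variety. This section is devoted to the proof of our main theorem.

\begin{thm}\label{thm:main}
Let $n\ge4$ and $N=(n-1)!$.
\begin{enumerate}
\item The complex $\tp(n)$ is homotopy equivalent to the wedge of $\binom N2$ spheres $S^{2n-5}$ and $N$ copies of the iterated suspension $\Sigma^{n-2}\RP^{n-3}$.
\item The depth of $\ff[\tp(n)]$ is $2n-4$ if $\operatorname{char}\ff\ne2$, and is $n$ if $\operatorname{char}\ff=2$.
\end{enumerate}
In particular, for $n\ge5$ no triangulation of $\tp(n)$ is shellable, and $\tp(n)$ is Cohen-Macaulay over $\ff$ if and only if $\operatorname{char}\ff\ne2$.
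\end{thm}

\begin{ex}
The complex $\tp(4)$ has $f$-vector $(10,45,90,75)$, and it is homotopy equivalent to a wedge of $15+6=21$ three-dimensional spheres. The nonzero reduced homology groups of $\tp(5)$ are $H_5=\zz^{276}$ and $H_4=(\zz/2)^{24}$.
\end{ex}

Write $X=X_n$, $Y=Y_n$ and $k=n-2$. We study the proper surjection
\[
\sigma:X\times X\to Y,\qquad \sigma(x_1,x_2)=x_1+x_2.
\]
Let $\iota$ be the involution that exchanges the two factors. For $Z\subseteq Y$ put $\widetilde Z=\sigma^{-1}(Z)$ and $\widehat Z=\widetilde Z/\iota$, and let $\hat\sigma:\widehat Y\to Y$ be the induced map.

The \emph{core} of $y\in Y$ consists of the members of $\supp y$ that cross another member. The \emph{blocks} of $y$ are the connected components of the crossing graph of the core. We need a standard property of crossing families.

\begin{lemma}\label{lem:block}
Let $E$ be the union of the members of a block $\kappa$ of $y$. A cluster that crosses no member of $\kappa$ does not cross $E$. Moreover, $E$ crosses no member of $\supp y$, and distinct blocks of $y$ have distinct unions.
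\end{lemma}
\begin{proof}
Suppose that $D$ crosses no member of $\kappa$. If $D$ contains $C\in\kappa$ and $C'\in\kappa$ crosses $C$, then $C'$ meets $D$ without containing it, so $C'\subseteq D$. By connectedness, either $D$ contains $E$, or $D$ misses $E$, or $D$ lies strictly inside a member of $\kappa$. This proves the first claim. The second follows, since the members of $\kappa$ lie in $E$. If two blocks had the same union, then every member of either would lie strictly inside a member of the other, which is impossible for a largest member.
\end{proof}

For coefficients $\Lambda=\zz$ or $\Lambda=\ff$, let $\calq$ be the cokernel of the inclusion of sheaves $\Lambda_Y\to\hat\sigma_*\Lambda$. Let $Y_K$ be the set of points with core $K$. These sets stratify $Y$, since the core can only shrink in a limit.

\begin{prop}\label{prop:fibers}
The higher direct images of $\Lambda$ under $\sigma$ and $\hat\sigma$ vanish. If $K$ has at most one block, then $\calq$ vanishes on $Y_K$. Otherwise $\calq$ is constant on $Y_K$, and $Y_K$ has a factor $[0,\infty)$. In all cases $H_c^*(Y_K;\calq)=0$.
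\end{prop}
\begin{proof}
Let $x_1+x_2=y\in Y_K$. Each member of $K$ lies in exactly one of $\supp x_1$ and $\supp x_2$, and this gives a proper $2$-coloring of the crossing graph of $K$. The other coordinates of $y$ can be divided arbitrarily between $x_1$ and $x_2$. Thus $\widetilde{Y_K}$ is a disjoint union of pieces indexed by the colorings, and each piece maps to $Y_K$ with cubes as fibers.

If $K=\emptyset$, then a fiber of $\hat\sigma$ is a cube modulo its central symmetry, which is contractible. If $K$ has $b\ge1$ blocks, then a fiber consists of $2^{b-1}$ cubes. Proper base change gives the claims about sheaves.

Finally, $Y_K$ is the product of $\rr_{>0}^K$ with the set of $x\in X$ supported on clusters that cross no member of $K$. If $b\ge2$, then Lemma~\ref{lem:block} gives a block with union $E\ne[n]$, and shows that $x_E$ ranges over $[0,\infty)$ independently of the other coordinates.
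\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:fibers}, $\hat\sigma$ induces an isomorphism on $H_c^*(-;\zz)$. It is the cone over a map
\[
(T_n*T_n)/\iota\longrightarrow\tp(n),
\]
which therefore induces an isomorphism on integral cohomology, and hence on homology.

To find the homotopy type of the source, we may replace $T_n$ by a wedge $A$ of $N$ spheres $S^{k-1}$ with base point $a$. The image of $(a*A)\cup(A*a)$ in $(A*A)/\iota$ is a cone with one segment folded in half, so it is contractible. Collapsing it gives $(A\wedge A\wedge S^1)/\iota$, where $\iota$ exchanges the copies of $A$ and reflects $S^1$. Each unordered pair of distinct spheres of $A$ contributes a wedge summand $S^{2k-1}$. Each sphere paired with itself contributes the one-point compactification of
\[
(\rr^{k-1}\times\rr^{k-1}\times\rr)/\iota\ \cong\ \rr^{k-1}\times(\rr^k/\pm1),
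\]
which is $\Sigma^k\RP^{k-1}$. So the source has the stated homotopy type. It is simply connected because $k\ge2$.

By Whitehead's theorem, it remains to show that $\tp(n)$ is simply connected. Its $1$-skeleton is complete, so it suffices to contract the triangle on three pairwise crossing clusters $A,B,C$. Since $n\ge4$, one of $A\cap B$, $A\setminus B$, $B\setminus A$ and $A\cup B$ is a cluster $D$, and $D$ crosses neither $A$ nor $B$. The faces $\{D,A,B\}$, $\{D,A,C\}$ and $\{D,B,C\}$ fill the triangle.
\end{proof}

Part (2) requires local information. For a laminar family $I$, let $Y^I$ be the closed set of $y\in Y$ such that no member of $\supp y$ crosses a member of $I$. Let $v$ range over the internal nodes of the tree of $I$, and let $n_v$ be the number of children of $v$. A cluster outside $I$ that crosses no member of $I$ corresponds to a cluster on the set of children of a unique node. Clusters at different nodes do not cross. Hence
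\begin{equation}\label{eq:product}
Y^I=[0,\infty)^I\times\prod_vY_{n_v},\qquad X\cap Y^I=[0,\infty)^I\times\prod_vX_{n_v},\qquad\sum_v(n_v-2)=k-|I|.
\end{equation}
The next two lemmas hold over any field and for all $n\ge2$.

\begin{lemma}\label{lem:delete}
Let $A$ and $J$ be disjoint families whose union is laminar. Let $X(A,J)$ be the set of $x\in X$ whose support contains $A$ and is disjoint from $J$. Then $h(X(A,J))\ge k$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. If $A\ne\emptyset$, apply \eqref{eq:product} with $I=A$ and the K\"unneth formula. So assume $A=\emptyset$.

View $X$ as the space of metric trees with unbounded legs $0,1,\dots,n$, rooted at $0$. Extend $J$ to a trivalent tree, and relabel so that the legs $0$ and $n$ of this tree share a node. All members of $J$ are then subsets of $[n-1]$. Forgetting leg $n$ gives a map $X_n\to X_{n-1}$. Its fiber over $x'$ is the tree $x'$ itself, a point of which records where leg $n$ is attached.

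Stratify $X_{n-1}$ by the set $B$ of members of $J$ that are clades of $x'$, counting $[n-1]$ as a clade. Each stratum $Z$ has $h(Z)\ge k-1$ by induction. A point over $x'\in Z$ lies in $X(\emptyset,J)$ exactly when, for every $C\in B$, leg $n$ is attached at or below the node of $C$. The allowed set is empty if $B$ has two disjoint members. Otherwise it is the subtree spanned by the ends in the smallest member of $B$, or by all ends if $B=\emptyset$.

So over $Z$ the allowed set, if nonempty, is spanned by a fixed list of at least two ends. Filter it by the subtrees spanned by initial segments of this list. The first two ends span a line, and each further end adds an open ray. Every resulting stratum is homeomorphic to $Z\times\rr$, and so has $h\ge k$.
\end{proof}

\begin{lemma}\label{lem:upstairs}
If $S\in\tp(n)$ and $I$ is laminar, then $h(\sigma^{-1}(O_S\cap Y^I))\ge2k-|I|$.
\end{lemma}
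\begin{proof}
First let $I=\emptyset$, and stratify $\widetilde{O_S}$ by $A=S\cap\supp x_1$. If a stratum is nonempty, then $A$ and $S\setminus A$ are laminar. It then equals $X(A,J)\times X(S\setminus A,\emptyset)$, where $J$ consists of the members of $S\setminus A$ that cross no member of $A$. Lemma~\ref{lem:delete} gives the claim.

In general the set is empty if a member of $S$ crosses a member of $I$. Otherwise $S\setminus I$ splits into faces $S_v\in\tp(n_v)$. By \eqref{eq:product}, the set is the product of the spaces $\widetilde{O_{S_v}}$ and one more factor for each $E\in I$. That factor is $[0,\infty)^2$, with the origin removed if $E\in S$, so it has $h\ge1$. The product has $h\ge|I|+2(k-|I|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) when $\operatorname{char}\ff\ne2$]
Let $I$ be laminar and $E\in I$. By \eqref{eq:product}, exchanging the coordinates of $x_1$ and $x_2$ at all clusters contained in $E$ defines an involution $\iota_E$ of $\sigma^{-1}(Y^I)$. These involutions commute with each other and with $\iota$. Let $\calf^I$ be the direct summand of $(\sigma_*\ff)|_{Y^I}$ on which $\iota$ acts by $1$ and every $\iota_E$ with $E\in I$ acts by $-1$, regarded as a sheaf on $Y$. Restriction followed by $(1-\iota_E)/2$ gives maps $\calf^I\to\calf^{I\cup\{E\}}$. With the usual alternating signs, they form a complex
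\begin{equation}\label{eq:resolution}
0\to\ff_Y\to\calf^\emptyset\to\bigoplus_{|I|=1}\calf^I\to\bigoplus_{|I|=2}\calf^I\to\cdots.
\end{equation}

We check exactness at $y\in Y$. The stalk of $\sigma_*\ff$ is the space of functions on the colorings of the core. Each block has two colorings, so this space is a sum of lines indexed by the sets $J$ of blocks. Recoloring a block acts on the line of $J$ by $-1$ if the block is in $J$, and by $1$ otherwise. The stalk of \eqref{eq:resolution}, without the term $\ff_Y$, is thus a direct sum over the sets $J$ of even size. The summand of $J$ is the augmented cochain complex of a simplicial complex $\Delta_J$. The vertices of $\Delta_J$ are the clusters that cross no member of $\supp y$ and contain the unions of an odd number of blocks in $J$. Its faces are the laminar sets of vertices.

For $J=\emptyset$ there are no vertices, and the summand is the image of $\ff_Y$. For $J\ne\emptyset$, choose a block in $J$ whose union $E$ is minimal under inclusion. By Lemma~\ref{lem:block} and since $|J|\ge2$, the set $E$ is a vertex of $\Delta_J$ that crosses no other vertex. So $\Delta_J$ is a cone, and \eqref{eq:resolution} is exact.

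The group $H_c^j(O_S;\calf^I)$ is a summand of $H_c^j(\sigma^{-1}(O_S\cap Y^I);\ff)$, so it vanishes when $j+|I|<2k$ by Lemma~\ref{lem:upstairs}. The spectral sequence of \eqref{eq:resolution} gives $h(O_S)\ge2k$. Since $\dim Y=2k$, the claim follows from \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) when $\operatorname{char}\ff=2$]
Part (1) gives $h(O_\emptyset)=n=k+2$. We must show that $h(O_S)\ge k+2$ for all $S$. By the exact sequence defining $\calq$, it suffices to prove that
\begin{equation}\label{eq:two}
h(\widehat{O_S})\ge k+2\qquad\text{and}\qquad H_c^j(O_S;\calq)=0\ \text{ for }j\le k.
\end{equation}

Let $\pi:\widetilde{O_S}\to\widehat{O_S}$ be the quotient map and let $D$ be the fixed locus of $\iota$. The locus $D$ is empty or homeomorphic to $X(S,\emptyset)$, so $h(D)\ge k$. In characteristic $2$ there is an exact sequence
\[
0\to\ff\to\pi_*\ff\to\ff\to\ff_D\to0
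\]
of sheaves on $\widehat{O_S}$, whose middle map is the trace. With Lemma~\ref{lem:upstairs} it gives $h(\widehat{O_S})\ge\min\{2k,\,h(\widehat{O_S})+1,\,k+2\}$. This proves the first half of \eqref{eq:two}.

Let $O'_S$ be the set of points whose core is nonempty and contains $S$. We claim that for all $n\ge2$,
\begin{equation}\label{eq:prime}
h(O'_S)=h(\widehat{O'_S})\ge h(\widetilde{O'_S})\ge k+1.
\end{equation}
We may assume $k\ge1$, since otherwise $O'_S$ is empty. The equality holds by Proposition~\ref{prop:fibers}, as $O'_S$ is a union of strata $Y_K$. The first inequality holds because $\iota$ acts freely, by the Cartan-Leray spectral sequence. If $S\ne\emptyset$, then $O'_S$ is obtained from $O_S$ by removing the closed sets $Y^{\{E\}}$, where $E$ runs over the members of $S$ that cross no other member. Lemma~\ref{lem:upstairs} and the Mayer-Vietoris spectral sequence then give $h(\widetilde{O'_S})\ge2k$. If $S=\emptyset$, then $O'_S=Y\setminus X$, and we use $h(\widetilde Y)\ge2k$ and $h(\widetilde X)=h(X)\ge k$. This proves \eqref{eq:prime}.

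Now stratify $O_S$, first by the set $I$ of members of $S$ outside the core, and then by the set of nodes of the tree of $I$ at which the core is nonempty. By \eqref{eq:product}, each stratum has the form
\[
Z=\rr_{>0}^I\times\prod_vZ_v,\qquad\text{where } Z_v=O'_{S_v}\text{ or }Z_v=X_{n_v}.
\]
If at most one $Z_v$ is of the first kind, then all blocks lie at a single node. Stratifying that factor by its core, we get $H_c^*(Z;\calq)=0$ from Proposition~\ref{prop:fibers}. If at least two are of the first kind, then \eqref{eq:prime} and the K\"unneth formula give $h(Z)\ge k+2$ and $h(\widehat Z)\ge h(\widetilde Z)\ge k+2$. Hence $H_c^j(Z;\calq)=0$ for $j\le k$. This proves the second half of \eqref{eq:two}.
\end{proof}

\section{Sums of ultrametrics}\label{sec:sums}

Write $mU_n$ for the Minkowski sum of $m$ copies of $U_n$.

\begin{thm}\label{thm:sums}
\leavevmode
\begin{enumerate}
\item We have $\trop(\cm_n^d)=dU_n$ if and only if $d\le2$ or $d\ge n-1$.
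\item For each $m$, if $n$ is large enough then $\trop(\cm_n^d)\not\subseteq mU_n$ for all $d\ge3$.
\end{enumerate}
\end{thm}
\begin{proof}
The case $d\le2$ of (1) is Theorem~\ref{thm:BK}. The vectors $v_{[i,j]}$, for the intervals $[i,j]\subseteq[n]$ with $i<j$, form a basis of $\rr^{\binom{[n]}2}$ by triangularity. Intervals with a common left endpoint do not cross, so $dU_n$ has full dimension when $d\ge n-1$. It is the tropicalization of the closure of the coordinatewise product of $d$ copies of $\cm_n^1$. That closure is then the whole space, and so is $\cm_n^d$.

Now let $3\le d\le n-2$. For $1\le i\le d$, take the family consisting of $[i+1,i+2]$ and all $[i,j]$ with $j\ge i+2$. Add $[1,2]$ to the third family. No two members of one family cross. Together the families contain $[d+1,d+2]$ and every interval with left endpoint at most $d$. So $\dim dU_n\ge dn-\binom{d+1}2+1>\dim\cm_n^d$, which proves (1).

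For (2), take $q=xy-z^2$ and $s=\tau^{-1/2}$. Let $p_1=0$ and $p_j=(sj^2+s^{-1},s,sj)$ for $j\ge2$. Then $q(p_j)=1$ and $q(p_i-p_j)=-(i-j)^2\tau^{-1}$ for $i,j\ge2$. So $\trop(\cm_n^3)\subseteq\trop(\cm_n^d)$ contains the point $\delta$ with $\delta_{1j}=0$ and $\delta_{ij}=1$ for $i,j\ge2$.

Suppose $\delta=\delta^1+\dots+\delta^m$ with each $\delta^r\in U_n$. Color each triple $2\le i<j<l$ by the set of $r$ such that $\delta^r_{il}<\delta^r_{ij}=\delta^r_{jl}$. For large $n$, Ramsey's theorem gives a monochromatic set $A$ of size $m+3$. Its color is empty, since otherwise $a<b<c<e$ in $A$ would give $\delta^r_{be}=\delta^r_{ab}=\delta^r_{bc}>\delta^r_{be}$ for some $r$. So $\delta^r_{il}\ge\max\{\delta^r_{ij},\delta^r_{jl}\}$ for all $r$ and all $i<j<l$ in $A$. Summing over $r$ shows that the three values are equal. Hence $\delta^r$ takes a constant value $D_r$ on pairs from $A$.

For each $r$, at most one $j\in A$ has $\delta^r_{1j}<D_r$. As $|A|>m$, some $j\in A$ has $0=\delta_{1j}\ge\sum_rD_r=1$, a contradiction.
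\end{proof}

\section{The tropical Cayley-Menger variety in dimension at least 3}\label{sec:universal}

A \emph{complete intersection} is a nonempty subvariety of a torus that has codimension $e$ and is the zero set of $e$ Laurent polynomials.

\begin{thm}\label{thm:universal}
Fix $d\ge3$. For every complete intersection $Z$ over $\cc$, there is an $n$ such that $\trop(Z)$ occurs in $\trop(\cm_n^d)$.
\end{thm}

We first show that a degeneration can hold some of the points in place. We then build a network of moving points that evaluates the equations of $Z$.

Use coordinates $x,y,z,z_4,\dots,z_d$ on $\cc^d$ and the form
\[
q=xy-z^2+\sum_{i=4}^d(-1)^iz_i^2,
\]
with bilinear form $B$. Let $c$ be the coordinate vector in the $z$ direction. A \emph{null hyperplane} is a level set of $B(\nu,\cdot)$, where the normal $\nu\ne0$ satisfies $q(\nu)=0$. The level sets of
\[
\mu_1=x,\qquad\mu_2=y,\qquad\mu_{i-1}=x-(-1)^iy+2z_i\quad(4\le i\le d)
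\]
are null hyperplanes parallel to $c$. The forms $\mu_1,\dots,\mu_{d-1},z$ are coordinates on $\cc^d$, and $q+z^2$ is a quadratic form in the $\mu_i$.

We work in the standard conformal model $V=\cc\times\cc^d\times\cc$, with
\[
\langle(a,p,b),(a',p',b')\rangle=ab'+a'b-2B(p,p').
\]
Identify a point $p$ with $(1,p,q(p))$ and the null hyperplane $2B(\nu,\cdot)=b$ with $(0,\nu,b)$, and put $\infty=(0,0,1)$. These vectors are isotropic. For points we have $\langle p,p'\rangle=q(p-p')$ and $\langle\infty,p\rangle=1$. A point is orthogonal to a null hyperplane exactly when it lies on it.

\begin{defn}
A finite set $R$ of isotropic vectors is \emph{rigid} if the following holds. Whenever $(r')_{r\in R}$ is a family of isotropic vectors in $V$ with the same orthogonal pairs as $R$, some isometry of $V$ takes every $r'$ to a nonzero multiple of $r$.
\end{defn}

The next lemma is a finite, complex analog of the Alexandrov-Zeeman theorem \cite{Zee}.

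\begin{lemma}\label{lem:rigid}
Let $P\subseteq\qq^d$ be finite, and let $\calh$ be a finite set of rational null hyperplanes. There is a rigid set $R\supseteq\calh$, consisting of $\infty$ and of distinct points and null hyperplanes, such that:
\begin{enumerate}
\item every hyperplane in $R$ parallel to $c$ belongs to $\calh$,
\item every point of $P$ lies on $d$ hyperplanes of $R$ with independent normals, and
\item $R$ spans $V$, and its graph of non-orthogonal pairs is connected and has a triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $q$ admits $\lfloor d/2\rfloor$ mutually orthogonal hyperbolic pairs of rational null vectors. Call such a system a frame. Rational points are Zariski dense in $SO(q)$, which is transitive on nonzero null vectors. So we can choose $d+1$ frames, with first vectors $\nu_0,\dots,\nu_d$, such that no frame vector is orthogonal to $c$ and any $d$ of the $\nu_i$ are independent. Scale the forms $\lambda_i=B(\nu_i,\cdot)$ so that $\lambda_0=\lambda_1+\dots+\lambda_d$. Enlarge $\calh$ to $\calh'$ by adding a rational hyperplane normal to each frame vector outside the first pair of its frame.

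Let $\Gamma$ be the grid of points at which $\lambda_1,\dots,\lambda_d$ take values in $\frac1M\zz\cap[-M,M]$. Choose $M$ so that $\Gamma$ contains $P$, an affine spanning set of each member of $\calh'$, and enough null vectors to determine $q$ up to a scalar. Let $R$ consist of $\infty$, $\Gamma$, $\calh'$, and the level sets of $\lambda_0,\dots,\lambda_d$ that meet $\Gamma$. Properties (1)--(3) are immediate.

Let $(r')$ have the same orthogonal pairs as $R$. Each $r'$ is nonzero by (3), and we may assume that $\infty'=\infty$. After rescaling, each $p\in\Gamma$ corresponds to a point $f(p)\in\cc^d$, and each hyperplane to a null hyperplane. Incidence and non-incidence are preserved.

Fix $i$. The hyperplanes added for the $i^{\rm th}$ frame correspond to hyperplanes whose normals span a nondegenerate space of dimension $2\lfloor d/2\rfloor-2$. Its orthogonal complement is nondegenerate of dimension $2$ or $3$, so orthogonal null vectors in it are proportional. Therefore the level sets of $\lambda_i$ correspond to parallel hyperplanes. In other words,
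\[
\lambda_i'(f(p))=\psi_i(\lambda_i(p))\qquad(p\in\Gamma)
\]
for a nonzero linear form $\lambda'_i$ and an injective function $\psi_i$.

As $\Gamma$ is a product set, $\lambda_1',\dots,\lambda_d'$ are independent. Each appears with nonzero coefficient in $\lambda_0'$, because $\psi_0$ is injective. After rescaling we have
\[
\psi_0(t_1+\dots+t_d)=\psi_1(t_1)+\dots+\psi_d(t_d)
\]
on the grid. Increasing $t_i$ or $t_j$ by $1/M$ has the same effect on the left side. So all consecutive differences of $\psi_1,\dots,\psi_d$ agree, and $f$ is the restriction of an invertible affine map. Its linear part takes the null vectors in $\Gamma$ to null vectors, so $f$ is a similarity. Up to rescaling vectors, similarities are induced by isometries of $V$, so we may assume that $f$ is the identity. Then $\lambda_i'$ is proportional to $\lambda_i$, and every hyperplane in $R$ is fixed.
\end{proof}

For such a set $R$, let $W(R,m)$ be the intersection of the torus with the image of the closed embedding
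\[
(p_1,\dots,p_m)\longmapsto\big((\langle r,p_i\rangle)_{r\in R,\,i\in[m]},\ (q(p_i-p_j))_{i<j}\big),\qquad p_i\in\cc^d.
\]

\begin{prop}\label{prop:anchors}
The fan $\trop(W(R,m))$ occurs in $\trop(\cm_n^d)$ for $n=|R|+m-1$.
\end{prop}
\begin{proof}
Let $H$ be the variety of symmetric matrices indexed by $R\sqcup[m]$ that have rank at most $d+2$, zero diagonal, and no other zero entries. Define $H_R$ in the same way with index set $R$. A point of $H$ is the Gram matrix of isotropic vectors in $V$. If we move one of them to $\infty$, the others become multiples of points. This gives a monomial isomorphism $H\cong(\cm_n^d\cap\TT^{\binom n2})\times\TT^n$, so we may work with $\trop(H)$.

Let $w$ be $-1$ on the orthogonal pairs in $R$ and $0$ elsewhere, and let $w_R$ be its restriction to pairs in $R$. Let $D$ be the set of points of $\init_{w_R}H_R$ whose coordinate at each non-orthogonal pair $rs$ equals $\langle r,s\rangle$. Moving each $r$ along a curve of isotropic vectors with general tangent direction shows that $D\ne\emptyset$. We claim that
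\begin{equation}\label{eq:anchors}
\init_wH=\TT^{n+1}\cdot\big(D\times W(R,m)\big),
\end{equation}
where the torus acts by rescaling the vectors.

A Puiseux point of $H$ with valuation $w$ specializes at $\tau=0$ to a Gram matrix of isotropic vectors in $V$. Those indexed by $R$ have the same orthogonal pairs as $R$. After an isometry and rescaling they equal $R$, and the other $m$ vectors are points. This proves $\subseteq$.

Conversely, lift a point of $D$ to a Puiseux point of $H_R$, and write it as a Gram matrix of isotropic vectors. Since $R$ spans $V$, these vectors span a unimodular lattice over the valuation ring. Its reduction is isometric to $V$, with the vectors reducing to $R$. By Hensel's lemma, any points $p_1,\dots,p_m$ lift to isotropic vectors of this lattice. This proves $\supseteq$.

By \eqref{eq:anchors}, $\st_w\trop(H)$ is the sum of $\trop(D)\times\trop(W(R,m))$ and the space of vectors of the form $(a_i+a_j)_{ij}$. The first summand vanishes on the non-orthogonal pairs in $R$ and on the pairs $\{\infty,i\}$ with $i\in[m]$. These pairs form a connected graph with a triangle, so the sum is direct. Now take a further star at a general point of a maximal cone of $\trop(D)$.
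\end{proof}

\begin{lemma}\label{lem:bilinear}
It suffices to prove Theorem~\ref{thm:universal} when $Z$ has codimension $e$ and is cut out by rational bilinear forms $F_1(\alpha,\beta),\dots,F_e(\alpha,\beta)$ in two sets of variables $\alpha_i$ and $\beta_j$.
\end{lemma}
\begin{proof}
The fan $\trop(Z)$ is determined by finitely many Gr\"obner basis computations \cite{BJSST}, which use only field operations and zero tests. Take a finitely generated $\qq$-algebra containing all nonzero numbers that arise and their inverses. A homomorphism from it to $\overline\qq$ preserves the computations, and so preserves $\trop(Z)$ and $\dim Z$. We may thus assume that the coefficients are rational polynomials in a nonzero algebraic number. Regard this number as a new variable, and impose its minimal polynomial. Galois conjugate varieties have the same tropicalization, so we obtain a complete intersection over $\qq$ with tropicalization $\trop(Z)\times\{0\}$.

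Clear denominators, and repeatedly introduce a new variable equal to the product of two earlier ones, until all equations have degree at most $2$. This is a monomial embedding, and it adds one equation for each new variable. Call the variables $\alpha_1,\dots,\alpha_s$, and write each equation as $F(\alpha,\alpha)=0$ with $F$ bilinear and $\alpha_0=1$. In $\TT^{2s+2}$, the equations $F(\alpha,\beta)=0$ and $\alpha_i\beta_0=\alpha_0\beta_i$ for $i\in[s]$ define a complete intersection monomially isomorphic to $Z\times\TT^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $Z$ be as in Lemma~\ref{lem:bilinear}. We construct a finite set $P$ of rational points in the subspace with coordinates $x,y,z$. Each point will be a \emph{slider} or a \emph{junction}. One slider $o$ is distinguished, and every other point has \emph{level} $1$ or $2$. A \emph{bar} is a pair of points of $P$ with $q(p-p')=0$.

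\smallskip
\noindent\textbf{Step 1: Degrees.}
Write an arbitrary configuration of $|P|$ points uniquely as $(p+tc+u_p)_{p\in P}$, with $t\in\cc$, $u_p\in\cc^d$ and $z(u_o)=0$. Put $\zeta_p=z(u_p)$ and $\xi_p=x(u_p)$. The \emph{transverse} variables are the $\mu_i(u_p)$, where $i\ge1$ for a slider and $i\ge2$ for a junction. Give $t$ degree $1$ and the transverse variables degree $7$. The remaining variables are $\zeta_p$ for $p\ne o$ and $\xi_p$ for junctions $p$. Give them degree $3$ at level $1$ and degree $6$ at level $2$. The \emph{form} of a bar $pp'$ is the part of lowest degree of $q(p-p'+u_p-u_{p'})$, up to a nonzero scalar.

\smallskip
\noindent\textbf{Step 2: Wires and gates.}
Consider a bar between sliders $p,p'$ with $z(p)\ne z(p')$. If they have the same level, or one of them is $o$, then its form is $\zeta_p-\zeta_{p'}$. A \emph{wire} from one slider to another is a path of two such bars through a new slider.

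A \emph{gate} consists of a junction $p$ and three sliders $p_1,p_2,p_3$, where $p_i-p$ is a nonzero multiple of the null vector $(a_i^2,1,a_i)$ and the $a_i$ are distinct. Its only bars are the three pairs $pp_i$. If $a_i\ne0$ and $p_i$ has the same level as $p$, then the form of $pp_i$ is
\[
\zeta_{p_i}-\zeta_p+b_i\xi_p,\qquad\text{where } b_i=1/(2a_i).
\]

In a \emph{linear gate}, all $a_i$ are nonzero and all four points have the same level. The vanishing of its forms gives
\[
\zeta_{p_3}=(1-\theta)\zeta_{p_1}+\theta\zeta_{p_2},\qquad\theta=(b_3-b_1)/(b_2-b_1),
\]
and $\theta$ can be any rational number other than $0$ and $1$. Since $\zeta_o=0$, linear gates and wires can compute all rational linear combinations within one level.

In a \emph{squaring gate}, $p_1=p+(0,1,0)$ has level $1$, the other three points have level $2$, and $b_3-b_2=1$. The form of $pp_1$ is then $\xi_p+\zeta_{p_1}^2$, so the vanishing of the three forms gives $\zeta_{p_3}=\zeta_{p_2}+\zeta_{p_1}^2$. We always feed $p_2$ by a wire from $o$.

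Take an input slider of level $1$ for each $\alpha_i$ and each $\beta_j$. Build an acyclic circuit in which the sliders $p_1$ and $p_2$ of every gate are each fed by one wire. The circuit computes the sums $\alpha_i+\beta_j$ at level $1$, then squares each of $\alpha_i$, $\beta_j$ and $\alpha_i+\beta_j$, and finally obtains the outputs $F_1,\dots,F_e$ as linear combinations of these squares at level $2$. Add a wire to $o$ from each input and each output. Call the last bar of such a wire a \emph{reading}, and call all other bars \emph{constraints}.

\smallskip
\noindent\textbf{Step 3: Placement.}
We place the points so that there are no unintended bars, and so that no junction of a linear gate shares its $x$-coordinate with a slider. Before the wires are added, general rational translations of the gates and inputs achieve this.

Now add the wires one at a time. The middle point of a wire from $p$ to $p'$ must lie on the conic $q(\cdot-p)=q(\cdot-p')=0$. Since $q(p-p')\ne0$, this conic is smooth and spans the perpendicular bisector plane of $p$ and $p'$. The rational null lines through $p$ give it infinitely many rational points. For any other point $r$, the function $q(\cdot-r)$ agrees on the conic with the affine function $q(\cdot-r)-q(\cdot-p)$, which vanishes on the whole bisector only if $r\in\{p,p'\}$. The function $x$ is not constant on the bisector, whose normal is not null. If $z$ is constant on it, then its value differs from $z(p)$ and $z(p')$. So all but finitely many rational points of the conic are suitable.

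\smallskip
\noindent\textbf{Step 4: The first degeneration.}
Let $\calh$ consist of the hyperplanes $\mu_i=\mu_i(p)$ for which $\mu_i(u_p)$ is transverse. Take $R$ from Lemma~\ref{lem:rigid}, and let $W=W(R,|P|)$. Up to nonzero scalars, the lowest degree parts of the coordinates of $W$ are as follows.
\begin{itemize}
\item A pair in $P$ gives its form if it is a bar, and $1$ otherwise.
\item Let $r\in R\setminus\calh$ and $p\in P$. Then $\langle r,p+tc\rangle$ is a nonzero polynomial in $t$ of degree at most $2$, by Lemma~\ref{lem:rigid}(1) and because $q(c)\ne0$. All other variables have degree at least $3$, so this pair gives $1$, $t$ or $t^2$.
\item Let $r\in\calh$ and $p\in P$. This pair gives $1$, or a transverse variable, or $\xi_p$ for a junction $p$. By Step 3, the last case arises only for squaring gates.
\end{itemize}
Every transverse variable appears in this list, and so does $t$, by Lemma~\ref{lem:rigid}(2).

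Denote the forms of the input readings by $\alpha_i$ and $\beta_j$, and the forms of the constraints by $g_1,g_2,\dots$. Together with $t$ and the transverse variables, these are a polynomial coordinate system on the configuration space. Indeed, we can solve for the original variables in the order of the circuit. Each bar in a wire determines one new variable, except for the output readings. The three forms of a gate determine $\zeta_p$, $\xi_p$ and $\zeta_{p_3}$ from $\zeta_{p_1}$ and $\zeta_{p_2}$. Call these coordinates \emph{basic}.

The basic coordinates vanish simultaneously only at the origin, and Lemma~\ref{lem:rigid}(2) supplies the linear forms required by Lemma~\ref{lem:lowest}. That lemma gives an initial degeneration $W_0$ of $W$ which is a graph over the basic coordinates. After rescaling coordinates, $W_0$ is cut out by equations that set each non-basic coordinate equal to one of
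\begin{enumerate}
\item[(a)] $1$, $t$ or $t^2$,
\item[(b)] $L^2+G$, where $L$ is $\alpha_i$, $\beta_j$ or $\alpha_i+\beta_j$,
\item[(c)] $F_l(\alpha,\beta)+G$, once for each $l\in[e]$.
\end{enumerate}
Here each $G$ stands for a polynomial in the ideal generated by the $g_i$.

\smallskip
\noindent\textbf{Step 5: The second degeneration.}
Give weight $-1$ to the $\beta_j$, weight $-3$ to the $g_i$, and weight $0$ to the other basic coordinates. Give weight $-2$ to the coordinates of type (c) and to those of type (b) with $L=\beta_j$, and weight $0$ to the rest. Every term of every $G$ has weight at most $-3$.

The initial forms of the equations of types (a) and (b) therefore set the corresponding coordinates equal to monomials in $t$, $\alpha$ and $\beta$. The initial forms of type (c) are $F_1,\dots,F_e$. So the initial forms cut out a variety that is monomially isomorphic to the product of $Z$ with a torus, and its codimension equals the number of equations. By Lemma~\ref{lem:ci}, it is an initial degeneration of $W_0$. Thus $\trop(Z)$ occurs in $\trop(W)$, and Proposition~\ref{prop:anchors} completes the proof.
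\end{proof}

Theorem~\ref{thm:universal} applies to all hypersurfaces, and to the Bergman fans of all loopless matroids realizable over $\cc$. It also has the following consequences.

\begin{cor}\label{cor:universal}
Fix $d\ge3$.
\begin{enumerate}
\item For every nonempty pure-dimensional $Z\subseteq\TT^M$, there is a fan in $\rr^{M+1}$ of the same dimension that occurs in some $\trop(\cm_n^d)$ and projects onto $\trop(Z)$.
\item The reduced integral homology of any finite pure simplicial complex $\Delta$ is, up to a shift in degree, a direct summand of the local homology of some $\trop(\cm_n^d)$ at a point.
\item For some $n$, no simplicial fan structure on $\trop(\cm_n^d)$ is Cohen-Macaulay over any field.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), prime avoidance shows that $Z$ is a union of components of a complete intersection. Choose a polynomial $f$ that vanishes on the other components but on no component of $Z$. The graph of $f$ over $Z\setminus V(f)$ is a complete intersection in $\TT^{M+1}$ whose projection is dense in $Z$.

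For (2), let $\Delta$ have vertex set $[M]$ and facets $A_1,\dots,A_s$. In $\TT^{M+1}$, take the union over $i\in[s]$ of the cosets given by $x_0=i$ and $x_j=1$ for $j\in[M]\setminus A_i$. Lagrange interpolation in $x_0$ shows that it is a complete intersection. Its tropicalization is $\bigcup_i\rr^{A_i}$, whose link at the origin retracts onto $\Delta$ by taking absolute values of coordinates.

For (3), let $\Delta$ consist of two disjoint edges. The fan just constructed is then a union of two planes meeting at the origin. Over every field it has local homology in both degrees $1$ and $2$, whereas the local homology of a Cohen-Macaulay fan is concentrated in one degree.
\end{proof}

\begin{rmk}
Every star of $\trop(\cm_n^d)$ is the tropicalization of a pure-dimensional variety. So Corollary~\ref{cor:universal}(1) is best possible apart from the one additional coordinate. We do not know whether that coordinate can always be avoided.
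\end{rmk}

\end{document}
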